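\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\av}{av}
\allowdisplaybreaks

\begin{document}
\title[Steklov comparison and the Weitzenb\"ock curvature]{A sharp Steklov eigenvalue comparison for differential forms and the role of the Weitzenb\"ock curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35P15, 58J50, 53C20}
\keywords{Differential form; Steklov eigenvalue problem; eigenvalue comparison; rigidity; Weitzenb\"ock curvature}

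\begin{abstract}
Xiong proved that the first non-zero Steklov eigenvalue on $p$-forms of a compact $(n+1)$-manifold is at least $(p+1)c$ if the sectional curvature and the $(p+1)$st Weitzenb\"ock curvature are non-negative and the principal curvatures of the boundary are at least $c$. First we extend this to a sharp comparison with the ball in any space form of curvature $K\le 0$. We need only an intermediate Ricci bound and a bound on the boundary $p$-curvatures besides the Weitzenb\"ock bound, and we show that equality holds only for the ball. Then we ask whether the Weitzenb\"ock hypothesis can be deleted from Xiong's theorem. For all large $n$ this is possible exactly when $p\in\{1,n-1,n\}$. It is never possible when $3\le p\le n-4$, and in some degrees no positive lower bound survives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Lower bounds for Steklov eigenvalues in terms of curvature and boundary convexity are a classical topic in geometric analysis. Escobar \cite{Esc99} conjectured that the first non-zero Steklov eigenvalue on functions is at least $c$ when $\Ric\ge0$ and the principal curvatures are at least $c>0$. Xia and Xiong \cite{XX24} proved this bound for non-negative sectional curvature. The conjecture itself was recently disproved \cite{SWW26,GH26}.

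This paper concerns the corresponding problem for differential forms, due to Belishev and Sharafutdinov \cite{BS08} and Karpukhin \cite{Kar19}. Throughout, $(M^{n+1},g)$ is a smooth compact connected oriented Riemannian manifold with boundary $\Sigma$, outer unit normal $\nu$ and inclusion $J:\Sigma\to M$. For $\phi\in\Omega^p(\Sigma)$ one solves
\begin{equation}\label{eq-DN}
\Delta\varphi=0,\quad \delta\varphi=0\ \text{ on }M,\qquad J^*\varphi=\phi\ \text{ on }\Sigma,
\end{equation}
and puts $\mathcal D^{[p]}\phi=i_\nu d\varphi$. This operator has discrete spectrum on co-closed forms. We write $\sigma^{[p]}(M)$ for its first non-zero eigenvalue. Xiong \cite{Xio23} proved, for $1\le p\le n$, that
\begin{equation}\label{eq-Xiong}
\sigma^{[p]}(M)\ge (p+1)c
\end{equation}
if the Weitzenb\"ock curvature satisfies $W^{[p+1]}\ge0$, the sectional curvature is non-negative, and the principal curvatures of $\Sigma$ are at least $c>0$. He asked whether only the Euclidean ball gives equality. Since then \eqref{eq-Xiong} has been extended to manifolds with density \cite{CHS25}, and bounds with rigidity have been found for rotationally symmetric metrics \cite{Cha25,LX26}. Earlier bounds for a related operator, under $W^{[p]}\ge0$, are due to Raulot and Savo \cite{RS12}.

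We write $\Ric_p\ge pK$ if $\sum_{i=1}^p\sec(e_0,e_i)\ge pK$ for all orthonormal vectors $e_0,\dots,e_p$. A \emph{$p$-curvature} of $\Sigma$ is a sum of $p$ of its principal curvatures. For $K\le0$ and $c>\sqrt{-K}$, let $B_{K,c}$ be the geodesic ball with principal curvatures $c$ in the simply connected $(n+1)$-dimensional space form of curvature $K$. Our first result is the following.

\begin{thm}\label{thm-bound}
Let $1\le p\le n-1$, $K\le0$ and $c>\sqrt{-K}$. Assume that
\[
W^{[p+1]}\ge (p+1)(n-p)K,\qquad \Ric_p\ge pK\quad\text{on }M,
\]
and that the $p$-curvatures of $\Sigma$ are at least $pc$. Then
\[
\sigma^{[p]}(M)\ge\sigma^{[p]}(B_{K,c}),
\]
with equality if and only if $M$ is isometric to $B_{K,c}$.
\end{thm}

\begin{rem}
Since $\sigma^{[p]}(B_{0,c})=(p+1)c$, the case $K=0$ contains \eqref{eq-Xiong} and answers the rigidity question. For $p\ge2$ it allows negative sectional curvatures and non-convex boundaries. For $n=2p+1$ and any $K\le 0$ the bound reads $\sigma^{[p]}(M)\ge(p+1)\sqrt{c^2+K}$. We omit $p=n$, where $\sigma^{[n]}(M)=|\Sigma|/|M|$ and the statement is classical volume comparison.
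\end{rem}

Next we turn to the Weitzenb\"ock hypothesis. The exact analogue of the Xia--Xiong theorem would be \eqref{eq-Xiong} with this hypothesis deleted. Accordingly, set
\[
\gamma(n,p)=\inf\big\{\sigma^{[p]}(M^{n+1}):\ \sec\ge0,\ \text{principal curvatures of }\Sigma\ \ge1\big\}.
\]
The unit ball gives $\gamma(n,p)\le p+1$. The hypothesis can be deleted precisely when equality holds.

\begin{thm}\label{thm-sec}
Let $1\le p\le n$.
\begin{enumerate}
\item If $p\in\{1,n-1,n\}$, then $\gamma(n,p)=p+1$.
\item If $j\ge1$ is an integer with $4j\le\min\{p+1,n-p\}$, then
\[
\gamma(n,p)\le p+1-4j.
\]
In particular $\gamma(n,p)\le p-3$ for $3\le p\le n-4$, and $\gamma(n,p)=0$ if $p\equiv3 \pmod 4$ and $n\ge2p+1$.
\item There is $n_0$ such that $\gamma(n,p)<p+1$ for $n\ge n_0$ and $p\in\{2,n-3,n-2\}$.
\end{enumerate}
Hence, for $n\ge n_0$, we have $\gamma(n,p)=p+1$ if and only if $p\in\{1,n-1,n\}$.
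\end{thm}

\begin{rem}
The new content lies in (2) and (3). Part (1) is included for completeness: the degrees $n-1$ and $n$ are in \cite{Xio23}, and $p=1$ follows at once from the Reilly formula of \cite{RS11}. All our examples are diffeomorphic to balls. Those in (3) have positive sectional curvature and are arbitrarily close to the flat ball.
\end{rem}

The proof of Theorem~\ref{thm-bound} builds on the idea of \cite{XX24,Xio23}, which is to add a weighted Bochner formula to a Pohozhaev-type identity \cite{GKLP22}, with weights depending on the distance to $\Sigma$. For $K<0$ the differential of the model eigenform is no longer parallel. We therefore weight its normal and tangential parts separately and use a refined gradient inequality in the spirit of Gallot and Meyer \cite{GM75}.

For Theorem~\ref{thm-sec}(2) we smooth cones over collapsed quaternionic Hopf fibrations. That collapse along group orbits creates small Hodge eigenvalues is known from Takahashi \cite{Tak02} and Lott \cite{Lot04}. We need them to be small even relative to the minimum of the curvature. For (3) we perturb the flat ball to first order, as \cite{SWW26,GH26} do for functions, but with different perturbations.

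Section~\ref{sec2} contains the preliminaries and Section~\ref{sec3} the proof of Theorem~\ref{thm-bound}. Theorem~\ref{thm-sec} is proved in Sections~\ref{sec4} and \ref{sec5}. The last section records what remains open.

\section{Preliminaries}\label{sec2}

From now on $1\le p\le n-1$, and we put
\[
N=n+1,\qquad q=p+1,\qquad k=n-p=N-q.
\]
Volume and area elements are omitted from integrals.

\subsection{Differential forms}
A symmetric $2$-tensor $A$ acts on $q$-forms as a derivation $A^{[q]}$. If $\cR$ is the curvature operator, then
\begin{equation}\label{eq-W}
\langle W^{[q]}\omega,\omega\rangle=\langle\Ric^{[q]}\omega,\omega\rangle-2\sum_{|I|=q-2}\langle\cR\, i_{e_I}\omega,i_{e_I}\omega\rangle,
\end{equation}
where $I$ runs over increasing multi-indices of an orthonormal frame. For $\omega=e^1\wedge\dots\wedge e^q$ this equals $\sum_{i\le q<j}\sec(e_i,e_j)$. The operator $W$ commutes with the Hodge star.

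For a $q$-form $\omega$ let $T(Y,Z)=\langle i_Y\omega,i_Z\omega\rangle$. Then $T\ge0$ and $\langle T,A\rangle=\langle A^{[q]}\omega,\omega\rangle$. If $\omega$ is a harmonic field, that is $d\omega=0$ and $\delta\omega=0$, then
\begin{equation}\label{eq-div}
\dv T=\tfrac12d|\omega|^2,\qquad \tfrac12\dv\nabla|\omega|^2=|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle.
\end{equation}
The second identity is the Bochner formula. The first follows from $(\dv T)(Z)=-\langle\delta\omega,i_Z\omega\rangle+\langle\omega,\nabla_Z\omega-i_Zd\omega\rangle$.

\subsection{The eigenvalue problem}
If $\varphi$ solves \eqref{eq-DN} for an eigenform with eigenvalue $\sigma>0$, then $\omega=d\varphi$ is a non-zero harmonic field, and the Stokes formula gives
\begin{equation}\label{eq-eigen}
\int_\Sigma|i_\nu\omega|^2=\sigma\int_M|\omega|^2=\sigma^2\int_\Sigma|J^*\varphi|^2 .
\end{equation}
For upper bounds we use the following test.

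\begin{prop}\label{prop-test}
Let $M$ be diffeomorphic to a ball. For closed forms $\omega\in\Omega^q(M)$ and $\omega'\in\Omega^k(M)$,
\[
\sigma^{[p]}(M)\Big(\int_M\omega\wedge\omega'\Big)^2\le\int_M|\omega|^2\int_\Sigma|J^*\omega'|^2 .
\]
In particular $\sigma^{[p]}(M)\int_M|\omega|^2\le\int_\Sigma|i_\nu\omega|^2$ for every harmonic field $\omega\in\Omega^q(M)$.
\end{prop}
\begin{proof}
Write $\omega=d\varphi$. By the Hodge decomposition on $\Sigma$, we may add an exact form to $\varphi$ so that $J^*\varphi$ is co-closed. A co-closed form in the kernel of $\mathcal D^{[p]}$ is harmonic on $\Sigma\cong\SS^n$, hence zero. So the variational principle of \cite{Kar19} gives $\sigma^{[p]}(M)\int_\Sigma|J^*\varphi|^2\le\int_M|d\varphi|^2$. Now apply the Cauchy--Schwarz inequality to $\int_M\omega\wedge\omega'=\int_\Sigma\varphi\wedge\omega'$. For the last assertion take $\omega'=*\omega$.
\end{proof}

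\subsection{The model ball and the weight functions}
Let $\sn''+K\sn=0$, $\sn(0)=0$, $\sn'(0)=1$, and put $\kappa=\sn'/\sn$. Then $-\kappa'=\kappa^2+K=\sn^{-2}$. The radius $R$ of $B_{K,c}$ is given by $\kappa(R)=c$. Let $\psi$ be the solution of
\[
\psi''+(k-q+1)\kappa\psi'=qk\,\psi/\sn^2
\]
for which $\psi/r^q$ is even, analytic and equal to $1$ at $r=0$. The equation shows that $\psi,\psi'>0$ for $r>0$. Put $s=\psi'/\psi$.

For a non-zero constant $q$-form $\Omega$ on $\R^N$, the form $\phi=i_x\Omega$ is a co-closed Hodge eigenform on $\SS^n$ with eigenvalue $qk$. Separation of variables (see \cite{Cha25,LX26}) shows that $\psi(r)\phi$ solves \eqref{eq-DN} on $B_{K,c}$. Thus $s(R)$ is an eigenvalue of $\mathcal D^{[p]}$ on $B_{K,c}$.

Define
\[
\mu=\kappa-\frac sq,\qquad \lambda=\kappa-\frac q{s\,\sn^2},\qquad \Gamma=(k+1)\lambda-(q+1)\mu .
\]
Then $\lambda,\mu<\kappa$ and $(\kappa-\lambda)(\kappa-\mu)=\kappa^2+K$. Together with the equation for $\psi$, this gives
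\begin{equation}\label{eq-ODE}
\begin{aligned}
K&=\lambda\mu-\kappa(\lambda+\mu),& s'&=s(q\mu-k\lambda-\kappa),\\
\mu'&=(\kappa-\mu)(\mu+\Gamma),& \lambda'&=(\kappa-\lambda)(\lambda-\Gamma).
\end{aligned}
\end{equation}
Our weight functions on $(0,R]$ are defined by
\begin{equation}\label{eq-weights}
\begin{gathered}
f'=(\lambda+\mu)f-\frac1s,\qquad f(R)=0,\\
u=\frac1s+(\mu-\lambda)f,\qquad a=\big((k+1)\lambda-\mu\big)f,\qquad b=q\mu f .
\end{gathered}
\end{equation}
For $K=0$ we have $\lambda=\mu=a=b=0$ and $u=r/q$, and $f=(R^2-r^2)/(2q)$ is the weight of \cite{XX24,Xio23} up to a factor.

\begin{prop}\label{prop-weights}
There hold
\begin{gather}
f'+u+2a=2(k+1)\lambda f,\qquad f'+u+2b=2(q+1)\mu f,\label{eq-w1}\\
(a+u)'+p\kappa u+n\kappa a=1+\big(k(k+1)\lambda^2-qkK\big)f,\label{eq-w2}\\
b'+q\kappa u+n\kappa b=1+\big(q(q+1)\mu^2-qkK\big)f.\label{eq-w3}
\end{gather}
Moreover $f,u>0$ on $(0,R)$. If $K<0$, then also $\lambda,\mu,a,b>0$ there.
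\end{prop}
\begin{proof}
Since $f'+u=2\mu f$, we have \eqref{eq-w1}. By \eqref{eq-ODE} and $n=q+k-1$, the left sides of \eqref{eq-w2} and \eqref{eq-w3} equal
\[
\frac{q(\kappa-\mu)}s+qk\big(\kappa(\lambda+\mu)-\lambda\mu\big)f=1-qkKf
\]
plus $k(k+1)\lambda^2f$ and $q(q+1)\mu^2f$ respectively. The linear equation for $f$ gives $f>0$.

It remains to treat the signs when $K<0$. The functions $\lambda,\mu$ are odd and analytic at $0$, and \eqref{eq-ODE} yields
\[
\mu'(0)=-K\frac{k+1}{N+2},\qquad \lambda'(0)=-K\frac{q+1}{N+2}.
\]
So both are positive for small $r$. They have no common positive zero, since $K\ne0$. At a first positive zero of one of them, its derivative would be positive by \eqref{eq-ODE}. Hence $\lambda,\mu>0$ and $b>0$.

Put $D=\mu-\lambda$. From \eqref{eq-ODE} and \eqref{eq-weights} we get
\begin{align*}
D'&=(\kappa-\lambda-\mu)D+(2\kappa-\lambda-\mu)\Gamma,\\
\Gamma'&=-\big(k(\kappa-\lambda)+(q+1)(\kappa-\mu)\big)\Gamma+(q+1)\mu D,\\
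u'&=\kappa u+\big(s^{-1}+(2\kappa-\lambda-\mu)f\big)\Gamma .
\end{align*}
If $k=q$, then $s=q/\sn$ and $D=\Gamma=0$. Otherwise $D$ has the sign of $k-q$ for small $r$. At a zero of $D$ we would have $\Gamma=(k-q)\lambda$, so the first equation shows that $D$ keeps this sign. Since $\Gamma(0)=0$, the second equation then gives $(k-q)\Gamma\ge0$.

If $k\ge q$, it follows that $u\ge1/s$ and $a=(\Gamma+q\mu)f>0$. If $k<q$, then $a=(k\lambda-D)f>0$, and the third equation gives $(u/\sn)'\le0$. Since $u(R)>0$, we get $u>0$ again.
\end{proof}

\subsection{The distance function}\label{sec-dist}
Assume the hypotheses of Theorem~\ref{thm-bound} and let $\rho=\mathrm{dist}(\cdot,\Sigma)$. By averaging, $\Ric\ge nK$ and the normalized mean curvature of $\Sigma$ is at least $c$. Under these conditions Kasue's theorem \cite{Kas83} states that $\max\rho\le R$, with equality only if $M$ is isometric to $B_{K,c}$.

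Suppose that $\max\rho<R$, and put $r=R-\rho>0$ and $\nu=\nabla r$. The cut locus of $\Sigma$ is closed and has measure zero. The function $r$ is smooth off the cut locus and semiconvex on $M$; see \cite{MM03}. Its distributional Hessian is therefore a finite measure
\[
\nabla^2r=\kappa(r)(g-dr^2)+E+\mathfrak s .
\]
Here $E$ is integrable, is smooth off the cut locus and satisfies $E\nu=0$, while $\mathfrak s$ is a non-negative tensor-valued measure on the cut locus.

Along a normal geodesic, let $\theta$ be the mean of $\nabla^2r(e_i,e_i)$ over $p$ parallel orthonormal fields perpendicular to $\nu$. The Riccati equation gives $d\theta/d\rho\ge\theta^2+K$, and $\theta\ge c$ at $\rho=0$. So $\theta\ge\kappa(r)$. In other words,
\begin{equation}\label{eq-E}
\text{any $p$ eigenvalues of $E|_{\nu^\perp}$ have a non-negative sum.}
\end{equation}
The same then holds for any larger number of eigenvalues.

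\section{A sharp lower bound for the first non-zero Steklov eigenvalue}\label{sec3}

Theorem~\ref{thm-bound} follows from a strict inequality for harmonic fields.

\begin{prop}\label{prop-main}
Assume the hypotheses of Theorem~\ref{thm-bound} and $\max\rho<R$. Then every non-zero harmonic field $\omega\in\Omega^q(M)$ satisfies
\[
\int_\Sigma|i_\nu\omega|^2>s(R)\int_M|\omega|^2 .
\]
\end{prop}

Indeed, by Kasue's theorem and \eqref{eq-eigen}, the proposition gives $\sigma^{[p]}(M)>s(R)$ unless $M$ is isometric to $B_{K,c}$. Applying it to $B_{K,c}$ with a constant $c'\nearrow c$ gives $\sigma^{[p]}(B_{K,c})\ge s(R)$. Since $s(R)$ is an eigenvalue, $\sigma^{[p]}(B_{K,c})=s(R)$, and the theorem follows. We now prove the proposition.

\subsection{The pointwise identity}
Off the cut locus write $\omega=dr\wedge\alpha+\beta$ with $i_\nu\alpha=0$ and $i_\nu\beta=0$. A dot denotes $\nabla_\nu$. With all weights evaluated at $r$, set
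\[
w=a|\alpha|^2+b|\beta|^2,\qquad X=\tfrac12f\,\nabla|\omega|^2+u\,T\nu+w\,\nu .
\]
By \eqref{eq-div},
\begin{align*}
\dv X={}&f\big(|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle\big)+u\langle T,E\rangle+w\tr E\\
&+(f'+u+2a)\langle\dot\alpha,\alpha\rangle+(f'+u+2b)\langle\dot\beta,\beta\rangle\\
&+\big((a+u)'+p\kappa u+n\kappa a\big)|\alpha|^2+(b'+q\kappa u+n\kappa b)|\beta|^2 .
\end{align*}
Proposition~\ref{prop-weights} turns this into
\begin{equation}\label{eq-pointwise}
\dv X=|\omega|^2+fP+f\langle(W^{[q]}-qkK)\omega,\omega\rangle+u\langle T,E\rangle+w\tr E,
\end{equation}
where
\[
P=|\nabla\omega|^2+(k+1)\lambda\big(2\langle\dot\alpha,\alpha\rangle+k\lambda|\alpha|^2\big)+(q+1)\mu\big(2\langle\dot\beta,\beta\rangle+q\mu|\beta|^2\big).
\]

Let $e_1,\dots,e_n$ be an orthonormal basis of $\nu^\perp$, and decompose $\nabla_{e_i}\omega=dr\wedge\alpha_i+\beta_i$ in the same way. The equations $\delta\omega=0$ and $d\omega=0$ give
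\[
\dot\alpha=-\sum_i i_{e_i}\beta_i,\qquad \dot\beta=\sum_ie^i\wedge\alpha_i .
\]
We have $\sum_i|e^i\wedge\dot\alpha|^2=k|\dot\alpha|^2$ and $\sum_i|i_{e_i}\dot\beta|^2=q|\dot\beta|^2$. So the Cauchy--Schwarz inequality yields $|\dot\alpha|^2\le k\sum|\beta_i|^2$ and $|\dot\beta|^2\le q\sum|\alpha_i|^2$. Hence
\begin{equation}\label{eq-P}
P\ge\frac{k+1}k|\dot\alpha+k\lambda\alpha|^2+\frac{q+1}q|\dot\beta+q\mu\beta|^2\ge0 .
\end{equation}
By \eqref{eq-E}, $\tr E\ge0$ and $\langle T,E\rangle=\langle E^{[p]}\alpha,\alpha\rangle+\langle E^{[q]}\beta,\beta\rangle\ge0$. Thus every term on the right of \eqref{eq-pointwise} is non-negative.

\subsection{Integration}
The first summand of $X$ is Lipschitz. The second has bounded variation, and the singular part of its divergence is $u\langle T,\mathfrak s\rangle\ge0$. We integrate the divergence of the third along normal geodesics. For $x\in\Sigma$ let $\mathcal J$ be the Jacobian of the normal exponential map along the geodesic from $x$, and let $w_*(x)\ge0$ be the limit of $w\mathcal J$ at its cut point. Since $\langle X,\nu\rangle=|i_\nu\omega|^2/s(R)$ on $\Sigma$, we obtain
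\[
\frac1{s(R)}\int_\Sigma|i_\nu\omega|^2=\int_{M\setminus\mathrm{Cut}}\dv X+\int_Mu\langle T,\mathfrak s\rangle+\int_\Sigma w_*\ \ge\ \int_M|\omega|^2 .
\]
Suppose that equality holds. Then all the non-negative terms that we discarded vanish. We show that this is impossible.

\subsection{The case $K<0$}
There is a non-empty open subset of $\Sigma$ on which $\omega\ne0$. Consider a normal geodesic starting there. By \eqref{eq-P} we have $\dot\alpha=-k\lambda\alpha$ and $\dot\beta=-q\mu\beta$, so $\omega$ does not vanish up to and including the cut point. Since $a,b>0$ for $r<R$, we get $w>0$ and hence $\tr E=0$ along the geodesic. Therefore $\mathcal J=(\sn(r)/\sn(R))^n$, which is positive at the cut point. So $w_*>0$ on an open set, a contradiction.

\subsection{The case $K=0$}
Now $P=|\nabla\omega|^2$, so $\omega$ and $T$ are parallel. Let $\Pi\ne0$ be the orthogonal projection onto the range of $T$. It is parallel too. From $\langle T,\mathfrak s\rangle=0$ we get $\Pi\mathfrak s=0$.

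The Riccati equation reads $\dot E+2\kappa E+E^2+R_\nu=0$, where $R_\nu$ is the Jacobi operator. Differentiating $\langle T,E\rangle=0$ along $\nu$ therefore gives
\[
\langle T,E^2\rangle+\langle T,R_\nu\rangle=0 .
\]
Both terms are non-negative, the second because $\Ric_p\ge0$. Hence $\Pi E=0$.

It follows that $Y=\Pi\nabla(r^2/2)$ satisfies $\nabla Y=\Pi$ in the sense of distributions. So $Y$ is smooth, $Y\not\equiv0$ and $\nabla|Y|^2=2Y$. On $\Sigma$ we have $Y=R\,\Pi\nu$ and $\langle Y,\nu\rangle\ge0$. Thus the flow of $-Y$ exists for all positive times, and $|Y|\to0$ along it. The Lipschitz function $r^2-|Y|^2$ has zero derivative along $Y$ almost everywhere, so it is invariant under this flow.

At a maximum point of $|Y|^2$ the gradient $2Y$ is non-zero. This point therefore lies on $\Sigma$, and $Y$ is normal there. So $\Pi\nu=\nu$ and $r^2-|Y|^2=0$ at this point. Along its orbit we get $r=|Y|\to0$, which contradicts $\max\rho<R$. This proves Proposition~\ref{prop-main} and Theorem~\ref{thm-bound}. \qed

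\section{Sectional curvature alone: the extreme and the middle degrees}\label{sec4}

\subsection{Proof of Theorem~\ref{thm-sec}(1)}
For $p=n-1$ and $p=n$, the operator $W^{[p+1]}$ is conjugate to $\Ric$ or is zero, so \eqref{eq-Xiong} applies. Let $p=1$, and let $\varphi$ solve \eqref{eq-DN} for an eigenform with eigenvalue $\sigma^{[1]}(M)$. By solving a Neumann problem, choose $\tilde\varphi=\varphi+dv$ with $\delta\tilde\varphi=0$ and $i_\nu\tilde\varphi=0$. If $S$ is the second fundamental form, the Reilly formula \cite{RS11} gives
\[
\int_M|d\varphi|^2=\int_M\big(|\nabla\tilde\varphi|^2+\Ric(\tilde\varphi,\tilde\varphi)\big)+\int_\Sigma S(\tilde\varphi,\tilde\varphi)\ge\frac12\int_M|d\varphi|^2+\int_\Sigma|J^*\varphi|^2 .
\]
In the last step we used that $J^*\varphi$ is $L^2$-orthogonal to $J^*dv$. By \eqref{eq-eigen}, $\sigma^{[1]}(M)\ge2$. \qed

\medskip
The rest of this section proves Theorem~\ref{thm-sec}(2).

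\subsection{The link}
Let $\pi:\SS^{8j-1}\to\mathbb{HP}^{2j-1}$ be the Hopf fibration. Split the round metric into horizontal and vertical parts, and put $g_t=g_H+t^2g_V$ for $0<t\le1$. Then
\begin{equation}\label{eq-Berger}
\sec(g_t)\ge t^4 .
\end{equation}
Indeed, for $t<1$ this is a Cheeger deformation \cite{Che73}: it is the quotient by $Sp(1)$ of the product of $\SS^{8j-1}$ with a $3$-sphere of radius $t/\sqrt{1-t^2}$. The horizontal lift of a vector $v$ has first component $v_H+t^2v_V$, whose round length is at least $t|v|_{g_t}$. O'Neill's formula gives \eqref{eq-Berger}.

Fix $t_0\in(0,1)$ and put $\bar g=\frac14t_0^4g_{t_0}$. On co-exact $(4j-1)$-forms of $(\SS^{8j-1},\bar g)$ the operator $*d$ is self-adjoint. Let $a>0$ be the least absolute value of its eigenvalues, and let $\phi\ne0$ satisfy $*d\phi=\pm a\phi$. We claim that
\begin{equation}\label{eq-small}
a\le C_j\,t_0 .
\end{equation}
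Let $\eta$ be a global angular form of the bundle. It has fibre integral $1$, and $d\eta$ is the pull-back of a form representing a generator of $H^4(\mathbb{HP}^{2j-1};\mathbb Z)$. Then $\phi_0=\eta\wedge(d\eta)^{j-1}$ satisfies $|\int\phi_0\wedge d\phi_0|=1$. Expanding the co-exact part of $\phi_0$ in eigenforms gives $a\le\|d\phi_0\|_{\bar g}^2$. Since $d\phi_0$ is a horizontal $4j$-form,
\[
\|d\phi_0\|_{\bar g}^2=(t_0^2/2)^{-1}\,t_0^3\,\|d\phi_0\|^2_{g_1}=2t_0\|d\phi_0\|^2_{g_1}.
\]
This proves \eqref{eq-small}.

\subsection{Smoothing the cone}
Let $0<\varepsilon\le1/12$. Choose a smooth function $\vartheta$ on $\R$ which vanishes on $(-\infty,0]$, tends to $\log(1/t_0)$ at infinity, and satisfies
\[
0\le\vartheta'\le\varepsilon,\qquad \vartheta''\ge-\vartheta'/2 .
\]
For example, let $\vartheta'(\tau)$ be a multiple of $e^{-\tau}$ times a non-decreasing cut-off, and then stretch the variable of $\vartheta$. Let $F$ be smooth and concave on $[1/4,\infty)$, with $F=r-1/4$ near $1/4$ and $F=r/2$ for $r\ge1$. Put $t=e^{-\vartheta(\log r)}$ and
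\[
g_Y=dr^2+F(r)^2\,t^4g_t .
\]
This is a smooth complete metric on $Y\cong\R^{8j}$. We claim that $\sec(g_Y)\ge0$ if $\varepsilon$ is small in terms of $t_0$.

For $r\le1$ the metric is rotationally symmetric with a concave warping function, so the claim holds there. For $r\ge1$ the two warping functions are $\frac12rt^m$ with $m=2,3$. The level sets of $r$ have principal curvatures $(1-m\vartheta')/r$. We estimate the three parts of the curvature tensor.
\begin{itemize}
\item The radial Jacobi operator has eigenvalues $r^{-2}\big(m(\vartheta''+\vartheta')-m^2\vartheta'^2\big)\ge\frac12\vartheta'r^{-2}$.
\item By \eqref{eq-Berger} and the Gauss equation, planes tangent to the level sets have curvature at least $3r^{-2}$.
\item The shape operator is $r^{-1}\big((1-2\vartheta')\mathrm{Id}-\vartheta'\Pi_V\big)$, where $\Pi_V$ is the vertical projection. By the Codazzi equation, the components with exactly one radial entry are at most $C\vartheta'r^{-2}$ in absolute value, with $C=C(j,t_0)$.
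\end{itemize}
Every plane has an orthonormal basis $v_1$, $\xi\pt_r+\zeta v_2$, where $v_1,v_2$ are orthonormal and tangential. Its curvature is at least
\[
r^{-2}\big(\tfrac12\vartheta'\xi^2-2C\vartheta'|\xi\zeta|+3\zeta^2\big).
\]
This is non-negative when $C^2\varepsilon\le3/2$, which proves the claim.

Define $V(r)$ by $V'=2F$ and $V=r^2/2$ for $r\ge1$. It is smooth on $Y$. Its Hessian is $2F'g_Y\ge g_Y$ for $r\le1$, and is at least $(1-3\varepsilon)g_Y$ for $r\ge1$. Also $|\nabla V|^2\le2V$, since $V'^2-2V$ is non-decreasing and vanishes for $r\ge1$. For large $L$ let
\[
M_L=\{2V+|x|^2\le L^2\}\subset Y\times\R^{N-8j},
\]
with the product metric multiplied by $L^{-2}$. Then $M_L$ is diffeomorphic to a ball, has $\sec\ge0$, and has principal curvatures at least $1-3\varepsilon$. As $L\to\infty$, it converges away from the axis $\{r=0\}$ to
\[
M_\infty=\{r^2+|x|^2\le1\},\qquad g_\infty=dr^2+r^2\bar g+|dx|^2 .
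\]

\subsection{The test forms}
The form $\omega_0=d(r^a\phi)$ is self-dual or anti-self-dual on the cone. Put $l=q-4j$. By assumption $0\le l\le N-8j$. Define
\[
\omega=\omega_0\wedge dx^1\wedge\dots\wedge dx^l,\qquad \omega'=\omega_0\wedge dx^{l+1}\wedge\dots\wedge dx^{N-8j}=\pm*\omega .
\]
After integration over $\SS^{8j-1}$, the measure $|\omega|^2dv$ becomes a constant multiple of $r^{2a-1}dr\,dx$, which is locally finite. On the boundary, $|i_\nu\omega|^2=(\frac12r^2+\sum_{i\le l}x_i^2)|\omega|^2$. The field $\frac12r\pt_r+\sum_{i\le l}x_i\pt_i$ has divergence $a+l$ with respect to $r^{2a-1}dr\,dx$. Hence
\[
\int_{\pt M_\infty}|J^*\omega'|^2=\int_{\pt M_\infty}|i_\nu\omega|^2=(a+l)\int_{M_\infty}|\omega|^2 .
\]

In $\omega$ and $\omega'$ replace $r^a$ by $\chi(r^a)$, where $\chi$ vanishes near $0$ and $0\le\chi'\le1$. The new forms are smooth and closed on $M_L$ for large $L$, and their $g_\infty$-norms are at most $|\omega|$. Apply Proposition~\ref{prop-test} and let $L\to\infty$. Then let $\chi'\to1$ pointwise on $(0,\infty)$. By dominated convergence, $\limsup_L\sigma^{[p]}(M_L)\le a+l$. After rescaling,
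\[
\gamma(n,p)\le\frac{C_jt_0+p+1-4j}{1-3\varepsilon}.
\]
Letting $\varepsilon\to0$ and then $t_0\to0$ proves Theorem~\ref{thm-sec}(2). \qed

\section{Sectional curvature alone: the three remaining degrees}\label{sec5}

In this section we prove Theorem~\ref{thm-sec}(3). Let $(B,g_0)$ be the closed Euclidean unit ball in $\R^N$. We write $x$ for the position vector, $D^2$ for the Euclidean Hessian and $\av$ for the mean value.

\subsection{A first-order criterion}
Let $h$ be a smooth symmetric $2$-tensor and $v$ a smooth function on $\R^N$. Put
\[
g_\varepsilon=g_0+\varepsilon h,\qquad V_\varepsilon=\tfrac12(|x|^2-1)+\varepsilon v,
\]
and let $M_\varepsilon$ be the domain $\{V_\varepsilon\le0\}$ near $B$. We differentiate at $\varepsilon=0$. Let $\cR_h$ and $W_h$ be the derivatives of $\cR$ and $W^{[q]}$. For constant vectors $u,w$, the quantity $\cK_h=\langle\cR_h(u\wedge w),u\wedge w\rangle$ is
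\begin{equation}\label{eq-K}
\cK_h=(\pt_u\pt_wh)(u,w)-\tfrac12(\pt_u^2h)(w,w)-\tfrac12(\pt_w^2h)(u,u).
\end{equation}
The derivatives of $\nabla^2V_\varepsilon-g_\varepsilon$ and of $\frac12|\nabla V_\varepsilon|^2-V_\varepsilon$ are
\begin{align*}
\cE(u,u)&=\tfrac12(\pt_xh)(u,u)-\pt_u\big(h(x,u)\big)+D^2v(u,u),\\
\cN&=\pt_xv-v-\tfrac12h(x,x).
\end{align*}
Define a quadratic form on constant $q$-forms by
\[
\cQ(\Omega)=\av_B\Big\langle\Big(\cE^{[q]}+\frac{1-|x|^2}2W_h\Big)\Omega,\Omega\Big\rangle-N\av_{\SS^n}\big(\cN\,|i_x\Omega|^2\big).
\]

\begin{prop}\label{prop-first}
Suppose that $\cK_h\ge0$ on $B$, that $\cE\ge\cN g_0$ on $T\SS^n$, and that $\cQ(\Omega)<0$ for some $\Omega$. Then $\gamma(n,p)<p+1$.
\end{prop}
\begin{proof}
Add to $(h,v)$ a small multiple of $(-|x|^2g_0,C)$, where $C$ is a large constant. This makes the first two inequalities strict (the first for independent $u,w$) and preserves the third. For small $\varepsilon>0$, $M_\varepsilon$ then has positive sectional curvature. On its boundary $|\nabla V_\varepsilon|=1+\varepsilon\cN+O(\varepsilon^2)$. So its shape operator is $1+\varepsilon(\cE-\cN)+O(\varepsilon^2)>1$.

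Normalize $|\Omega|=1$. Let $\omega=d\varphi$, where $\varphi$ solves \eqref{eq-DN} on $M_\varepsilon$ with $\phi=J^*(i_x\Omega)/q$. The form $\omega-\Omega$ is closed, has zero pull-back to the boundary, and has co-differential $O(\varepsilon)$. Since $H^q(B,\pt B)=0$, Gaffney's inequality \cite{Sch95} gives $\|\omega-\Omega\|_{H^1}=O(\varepsilon)$.

Integrating the divergence of $T\nabla V_\varepsilon-\frac12V_\varepsilon\nabla|\omega|^2$ and using \eqref{eq-div}, we obtain the identity underlying \cite{Xio23}:
\[
\int_{\pt M_\varepsilon}|\nabla V_\varepsilon|\,|i_\nu\omega|^2=\int_{M_\varepsilon}\Big(\langle T,\nabla^2V_\varepsilon\rangle-V_\varepsilon\big(|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle\big)\Big).
\]
Here $\langle T,g_\varepsilon\rangle=q|\omega|^2$ and $\int|\nabla\omega|^2=O(\varepsilon^2)$. Proposition~\ref{prop-test} therefore gives $\sigma^{[p]}(M_\varepsilon)\le q+\varepsilon\cQ(\Omega)+O(\varepsilon^2)<q$.
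\end{proof}

We shall use two formulas. Let $\alpha,\alpha'$ be constant $2$-forms, $\chi$ a function, and $h(u,u)=-\chi\,\alpha(x,u)\alpha'(x,u)$. Put $a=\alpha(u,w)$ and $\xi=\alpha(x,w)u-\alpha(x,u)w$, and define $a',\xi'$ likewise. Then \eqref{eq-K} gives
\begin{equation}\label{eq-F}
\cK_h=3\chi aa'+\tfrac32\big(a\,d\chi(\xi')+a'd\chi(\xi)\big)+\tfrac12D^2\chi(\xi,\xi').
\end{equation}
Next, the algebraic curvature operator with sectional curvature $3\alpha(u,w)^2$ is
\begin{equation}\label{eq-R}
2\,\alpha\otimes\alpha+\Lambda^2\alpha,\qquad\text{where }\Lambda^2\alpha(u\wedge w)=i_u\alpha\wedge i_w\alpha .
\end{equation}

\subsection{The degree $p=2$}
Write $x=(y,z)$ with $y\in\R^7=\mathrm{Im}\,\mathbb O$ and $z\in\R^{N-7}$. Let $m=\lfloor(N-7)/8\rfloor$, and identify a subspace of $\R^{N-7}$ with $\mathbb O^m$. Let $\Phi(u_1,u_2,u_3)=\langle u_1\times u_2,u_3\rangle$ be the associative $3$-form on $\R^7$. For $1\le i\le7$ let $\omega_i(z,u)=\langle e_iz,u\rangle$ on $\mathbb O^m$, extended by zero. Then
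\[
|\Phi|^2=7,\qquad\langle i_{e_i}\Phi,i_{e_l}\Phi\rangle=3\delta_{il},\qquad\langle\omega_i,\omega_l\rangle=4m\,\delta_{il}.
\]
For $0<t<1$ set
\[
\alpha_i=t\,i_{e_i}\Phi+\omega_i,\qquad h=-\sum_{i=1}^7(i_x\alpha_i)^2,\qquad v=\Big(t^2+\frac12\Big)\Big(|x|+\frac{|z|^2}{|x|}\Big),
\]
with $v$ smoothed near the origin.

By \eqref{eq-F}, $\cK_h=3\sum\alpha_i(u,w)^2\ge0$. Also $\cE=h+D^2v$, and $\cN=0$ on $\SS^n$. For $u=(u_y,u_z)$ tangent to $\SS^n$,
\[
-h(u,u)\le\big(t|y||u_y|+|u_z|\big)^2\le\Big(t^2+\frac12\Big)\big(|y|^2|u|^2+2|u_z|^2\big)=D^2v(u,u).
\]
So the first two hypotheses of Proposition~\ref{prop-first} hold.

Let $A(u,u)=\sum_i|i_u\alpha_i|^2$. It equals $6t^2$ on $\R^7$ and $7$ on $\mathbb O^m$. The Ricci tensor of $\cR_h$ is $3A$. Moreover
\[
\av_Bh=-\frac A{N+2},\qquad\av_B\frac{1-|x|^2}2=\frac1{N+2},\qquad\av_BD^2v=N\av_{\SS^n}(x\otimes Dv),
\]
and $Dv=(t^2+\frac12)(|y|^2x+2z)$ on $\SS^n$. By \eqref{eq-W} we get
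\[
(N+2)\cQ(\Omega)=\langle G^{[3]}\Omega,\Omega\rangle-2\sum_{l=1}^N\langle\cR_h\,i_{e_l}\Omega,i_{e_l}\Omega\rangle,
\]
where
\[
G=2A+\Big(t^2+\frac12\Big)\big(9|dy|^2+(2N+11)|dz|^2\big),\qquad \cR_h=\sum_i(2\alpha_i\otimes\alpha_i+\Lambda^2\alpha_i).
\]
Each $\Lambda^2\alpha_i$ has norm at most $1$ and preserves the type of a $2$-form with respect to $(y,z)$.

Consider the orthonormal forms
\[
\Omega_1=\Phi/\sqrt7,\qquad \Omega_2=(28m)^{-1/2}\sum_idy^i\wedge\omega_i .
\]
For $l\le7$ we have $\langle\alpha_i,i_{e_l}\Omega_1\rangle=3t\delta_{il}/\sqrt7$ and $\langle\alpha_i,i_{e_l}\Omega_2\rangle=2\sqrt{m/7}\,\delta_{il}$. Both vanish for $l>7$. So the matrix of $(N+2)\cQ$ on $\Omega_1,\Omega_2$ has entries
\begin{align*}
Q_{11}&=\tfrac{27}2+O(t^2),\qquad Q_{12}=-24\,t\sqrt m,\\
Q_{22}&=(4t^2+2)N-16m+O(1)=32\,t^2m+O(1),
\end{align*}
with absolute implied constants. Its determinant is $(-144t^2+O(t^4))m+O(1)$. This is negative for a fixed small $t$ and all large $N$. By Proposition~\ref{prop-first}, $\gamma(n,2)<3$ for large $n$.

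\subsection{The degrees $p=n-2$ and $p=n-3$}
Now $k\in\{2,3\}$. Write $x=(y,y',z)\in\R^2\times\R^{k-2}\times\R^q$ and $r=|z|$. Put
\[
\omega_0=\sum_{i\le q/2}dz^{2i-1}\wedge dz^{2i},\qquad X=y^1dy^2-y^2dy^1,\qquad \Theta=i_z\omega_0 .
\]
For vectors $u,w$ set
\[
a=dy^1\wedge dy^2(u,w),\qquad Z=X(w)u_z-X(u)w_z,\qquad \pi=u_z\wedge w_z .
\]
The superscript $\top$ denotes the part tangent to the spheres $r=\mathrm{const}$ in $\R^q$, and $Z_r=dr(Z)$. All constants and profile functions below are independent of $N$. We construct
\begin{equation}\label{eq-hv}
h=h_0+th_1+t^2(h_2+Lh_3),\qquad v=v_0+L't^2\sqrt{|y|^2+t^2},\qquad t=N^{-3}.
\end{equation}

\smallskip\noindent\emph{Step 1: the main terms.}
Let $h_1=-2\chi(r)X\Theta$ and $h_2=-\Psi(r)X^2$, where $\chi$ and $\Psi$ are smooth and constant near $0$. By \eqref{eq-F},
\[
\cK_{h_2}=3\Psi a^2+3\Psi'aZ_r+\tfrac12\Psi''Z_r^2+\frac{\Psi'}{2r}|Z^\top|^2,\qquad |\cK_{h_1}|\le C(|a|+|Z|)|\pi| .
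\]
Where $\chi=r^{-2}$, the same formula gives
\begin{equation}\label{eq-K1}
\cK_{h_1}=6r^{-2}\Big(a-\frac{Z_r}r\Big)\omega_0(\pi^\top)-2r^{-4}\big\langle Z^\top,\Theta(w)u_z^\top-\Theta(u)w_z^\top\big\rangle .
\end{equation}
There we therefore have $|\cK_{h_1}|\le r^{-3}(6r|a|+6|Z_r|+2|Z^\top|)|\pi^\top|$.

Fix $\Psi$ with $\Psi'(1)=3$, and with $\Psi(1)$ and $\Psi''(1)$ so large that
\[
s_0^2-(6s_1+6s_2+2s_3)s_0+3\Psi(1)s_1^2-9s_1s_2+\tfrac12\Psi''(1)s_2^2+\tfrac32s_3^2
\]
is positive definite. This is possible because $s_0^2-2s_0s_3+\frac32s_3^2$ is positive definite. Take $(s_0,s_1,s_2,s_3)=(|\pi^\top|,t|a|,t|Z_r|,t|Z^\top|)$. By continuity there is $r_1<1$ such that, if we fix $\chi$ with $\chi=r^{-2}$ for $r\ge r_1$, then
\begin{equation}\label{eq-outer}
r_1^2|\pi^\top|^2+t\cK_{h_1}+t^2\cK_{h_2}\ge0\qquad\text{for }r_1\le r\le1 .
\end{equation}
Fix also $r_1<r_2<r_3<1$.

\smallskip\noindent\emph{Step 2: a smoothed cone.}
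Let $\theta(r)$ be smooth, with $\theta=r^2$ near $0$, $\theta'>0$ on $(0,r_3)$, $\theta(r_1)=r_1$, and $\theta=1$ for $r\ge r_3$. For $h_0=\theta\,dr^2$ we have
\[
\cK_{h_0}=\frac\theta{r^2}|\pi^\top|^2+\frac{\theta'}{2r}|\pi-\pi^\top|^2 .
\]
Define $v_0(r)$ by
\[
v_0'=r\theta+I(r),\qquad I(r)=\int_0^r\frac{\theta'(\tau)}{2\tau}(c_0-\tau^2)\,d\tau .
\]
Here $c_0>0$ is chosen so that $I(r_3)=0$, and we normalize $v_0=r^2/2$ for $r\ge r_3$. The integrand changes sign once, so $I\ge0$. For the pair $(h_0,v_0)$, the tensor $\cE$ has radial eigenvalue $c_0\theta'/(2r)$ and tangential eigenvalue $I/r$, and it vanishes in the directions $y,y'$. Also $\cN=-\frac12c_0(1-\theta)$.

Thus $\cK_{h_0}\ge0$ and $\cE-\cN g_0\ge0$ everywhere, and $\cE=0$, $\cN=0$ for $r\ge r_3$. For some $c_1>0$ we have
\begin{equation}\label{eq-core}
\cK_{h_0}\ge c_1|\pi|^2,\qquad \cE-\cN g_0\ge c_1g_0\qquad\text{for }r\le r_2 .
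\end{equation}

\smallskip\noindent\emph{Step 3: the curvature and boundary conditions.}
Let $\zeta(r)$ be a cut-off equal to $1$ for $r\le r_1$ and to $0$ for $r\ge r_2$. Put $h_3=-X^2-|y|^2\zeta^2|dz|^2$, and let $\xi_i=dz^i(w)u-dz^i(u)w$. By \eqref{eq-K},
\[
\cK_{h_3}=3a^2+\tfrac12\sum_iD^2(|y|^2\zeta^2)(\xi_i,\xi_i)\ge3a^2+\tfrac12\zeta^2|Z|^2-C|\pi|^2\,\mathbf 1_{\{r\le r_2\}} .
\]
Here we used $|Z|^2\le\sum|(\xi_i)_y|^2$ and $\sum|(\xi_i)_z|^2=2|\pi|^2$. By \eqref{eq-outer} and \eqref{eq-core},
\[
r_1\cK_{h_0}+t\cK_{h_1}+t^2\cK_{h_2}\ge-Ct^2(a^2+|Z|^2)\,\mathbf 1_{\{r\le r_1\}} .
\]
Fix $L$ so large that $L(3a^2+\frac12\zeta^2|Z|^2)t^2$ absorbs this error. For small $t$, the term $(1-r_1)\cK_{h_0}$ absorbs the negative part of $t^2L\cK_{h_3}$. So $\cK_h\ge0$ on $B$.

The tensors $h_1$, $h_2$ and $X^2$ annihilate $x$. For $r\ge r_1$ the coefficients of $h_1$ are homogeneous of degree zero. So for $r\ge r_2$, the tensor $h-h_0$ contributes nothing to $\cN$ and at least $-Ct^2X^2$ to $\cE$. For $r\le r_2$ its contributions are $O(t)$, and \eqref{eq-core} absorbs them. The function $\sqrt{|y|^2+t^2}$ has Hessian at least $X^2/\sqrt2$ on $B$, and its contribution to $\cN$ lies in $[-t,0]$. Hence $\cE\ge\cN g_0$ for a fixed large $L'$ and all large $N$.

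\smallskip\noindent\emph{Step 4: the form $\cQ$.}
Let $Q_{il}$ be the matrix of $\cQ$ on the orthonormal $q$-forms
\[
\Omega_1=dz^1\wedge\dots\wedge dz^q,\qquad \Omega_2=dy^1\wedge dy^2\wedge{*_z\omega_0}/|\omega_0| .
\]
Under the reflection $y^2\mapsto-y^2$, the tensor $h_1$ and the form $\Omega_2$ are odd. The other terms in \eqref{eq-hv} and the form $\Omega_1$ are even. So only $h_1$ contributes to $Q_{12}$, and it does not contribute to $Q_{11}$ or $Q_{22}$.

For each fixed $r_*<1$, the set $\{r\le r_*\}$ has exponentially small relative measure in $B$ and in $\SS^n$ as $N\to\infty$. All integrands grow at most polynomially in $N$. So we may use the formulas valid for $r\ge r_3$, and evaluate functions of $r$ at $r=1$ to leading order.

For $r\ge r_3$ we have $\langle\cE^{[q]}\Omega_1,\Omega_1\rangle=0$. Since $\Omega_1$ is decomposable, $\langle W_h\Omega_1,\Omega_1\rangle$ is a sum of mixed sectional curvatures, namely $\frac12t^2|y|^2(\Psi''+(q-1)\Psi'/r)$. The term containing $\cN$ is $O(Nt^3)$. Since $\av_B\frac12(1-|x|^2)|y|^2=2/((N+2)(N+4))$, we obtain
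\[
Q_{11}=(3+o(1))\,t^2/N .
\]

For $r\ge r_3$, the operator $\cR_{h_0}$ has constant curvature $r^{-2}$ on a subspace of dimension $q-1$. Its Weitzenb\"ock operator is $2(q-3)/r^2$ on tangential $2$-forms of $\R^q$ and $(q-2)/r^2$ on radial ones. We have $|\omega_0|^2=N/2+O(1)$ and $|\omega_0-\omega_0^\top|\le1$. The terms of \eqref{eq-hv} other than $(h_0,v_0)$ contribute $O(N^4t^2+Nt)=o(1)$ to $Q_{22}$. By Hodge duality,
\[
Q_{22}=2+o(1).
\]

Finally, the part of \eqref{eq-K1} that is quadratic in the $y$-components of $u,w$ is $6r^{-2}a\,\omega_0^\top(\pi)$. Polarizing \eqref{eq-R} gives $\langle\cR_{h_1}(dy^1\wedge dy^2),\omega_0\rangle=2r^{-2}|\omega_0^\top|^2$. Applying \eqref{eq-W} to $*\Omega_1$ and $*\Omega_2$, we find
\[
|\langle W_{h_1}\Omega_1,\Omega_2\rangle|=\frac{4|\omega_0^\top|^2}{r^2|\omega_0|},\qquad\text{and so}\qquad Q_{12}^2=(8+o(1))\,t^2/N .
\]

Therefore $Q_{11}Q_{22}-Q_{12}^2=(-2+o(1))\,t^2/N$, which is negative for large $N$. Proposition~\ref{prop-first} gives $\gamma(n,p)<p+1$. The proof of Theorem~\ref{thm-sec} is complete. \qed

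\section{Final remarks}\label{sec6}

Theorem~\ref{thm-sec} decides whether the Weitzenb\"ock hypothesis can be deleted from \eqref{eq-Xiong} for all but finitely many pairs $(n,p)$. We have not settled the pairs with $4\le n<n_0$, $p\ge2$ and $p\in\{2,n-3,n-2\}$, and we have not estimated $n_0$. The examples of Section~\ref{sec5} rely on high dimension, so the answer may be different for the first open pair $(n,p)=(4,2)$. We also do not know the exact value of $\gamma(n,p)$ outside the cases where Theorem~\ref{thm-sec} shows it to be $0$ or $p+1$.

\end{document}
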